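\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{TV}}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ree}{\operatorname{Re}}

\title{Stable laws in infinite dimension:\\ the equivalence-singularity dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
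\maketitle

\begin{abstract}
Two Gaussian laws on a vector space are either equivalent or mutually singular. The question whether stable laws obey the same alternative goes back to Chatterji and Ramaswamy (1982). We answer it for translates, for dilations and for general pairs of laws.

Our main result is a Cameron--Martin theorem for an arbitrary $\alpha$-stable law $\mu$ with $1\le\alpha\le2$. The translate of $\mu$ by $h$ is equivalent to $\mu$ when $h$ lies in a Hilbert space defined from the characteristic functional of $\mu$, and it is singular to $\mu$ for every other $h$. For each $\alpha<1$ this dichotomy fails, even for symmetric laws. Dilations of a strictly stable law obey the dichotomy for all $\alpha$, whereas general pairs of symmetric $\alpha$-stable laws violate it for each $\alpha<2$.

The method shares tools with the wavelet and LePage series analysis of harmonizable stable fields by Ayache and Boutard. We apply the wavelet decomposition to the curve formed by the translates of $\mu$, in total variation norm. As an application, we identify the functions that can be added to a harmonizable fractional stable field without changing its null sets on any bounded domain.
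\end{abstract}

\medskip
{\it Running head}: Equivalence and singularity of stable laws

\section{Introduction}

Much of Gaussian analysis rests on two theorems. By the theorem of Cameron and Martin \cite{CM}, a translate of a Gaussian law is equivalent to it if the shift belongs to a certain Hilbert space, and singular to it otherwise. By the theorem of Feldman \cite{Fel} and H\'ajek \cite{Haj}, any two Gaussian laws are equivalent or singular. The proofs use the covariance operator, which does not exist for a stable law of index $\alpha<2$. Does the dichotomy nevertheless extend to stable laws? This question was raised by Chatterji and Ramaswamy \cite{CR}; see also \cite{MC1,MC2}. A one-sided stable law on the line and its translates are neither equivalent nor singular, so for $\alpha<1$ the question is of interest for symmetric laws.

The known answers require additional structure. For independent coordinates one has the theorems of Kakutani \cite{Kak} and Shepp \cite{She}. Zinn \cite{Zin} bounded the set of admissible translates of a stable law and showed that it can be trivial. Marques and Cambanis \cite{MC1} proved the dichotomy for translates of invertible stable processes, whose driving noise can be recovered from the process. Bogachev showed that a stable law which is \emph{differentiable} along a vector is infinitely differentiable along it, and analytic, hence quasi-invariant, if $\alpha\ge1$ (see \cite{BS,Bog}). We know of no earlier solution of the general problem, even for translates.

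We prove that the mere non-singularity of \emph{one} translate forces differentiability in its direction, with a bound that depends only on $\alpha$ and on the overlap of the two laws. This is the main step towards the following answers.
\begin{itemize}
\item[(a)] If $1\le\alpha\le2$, every translate of every $\alpha$-stable law is equivalent or singular to it, and a Hilbert norm decides which (Theorem~\ref{thm:main} and Corollary~\ref{cor:dich}).
\item[(b)] If $0<\alpha<1$, this is false, even for symmetric laws (Theorem~\ref{thm:counter}(i)).
\item[(c)] For every $\alpha$, the dilations of a strictly $\alpha$-stable law are all equivalent or pairwise singular (Theorem~\ref{thm:dil}).
\item[(d)] For every $\alpha<2$, there are two symmetric $\alpha$-stable laws which are neither equivalent nor singular (Theorem~\ref{thm:counter}(ii)).
\end{itemize}

Our approach has points in common with the work of Ayache and Boutard \cite{AB} on the path regularity of harmonizable stable fields. In place of a Hilbert structure they use two tools. First, they cut a path into dyadic frequency pieces with the Lemari\'e--Meyer wavelet, and deduce its smoothness from the size of the pieces. We do this for the measure-valued path formed by the translates of a stable law. Second, they control the pieces by a LePage series, which is conditionally Gaussian and, for $\alpha<1$, bounded uniformly in the position index \cite[Lemma~2.7 and Appendix~C]{AB}. A similar boundedness appears in (b), and conditional Gaussianity is used in (d) and in our application to harmonizable fields. Other borrowed ideas are credited where they are used.

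We now fix the notation. The space $E$ is a real separable Fr\'echet space, for instance a separable Banach space or $\R^\N$, where $\N=\{0,1,\dots\}$. Its dual is $E^*$. We write $\MM(E)$ for the Banach space of finite complex Borel measures on $E$, with the total variation norm $\tv{\nu}:=|\nu|(E)$. A measure $\nu\in\MM(E)$ is determined by its Fourier transform $\wh\nu(\ell):=\int e^{i\ell}\dd\nu$, $\ell\in E^*$. We use the same sign for functions: $\wh g(\xi):=\int e^{i\xi\cdot t}g(t)\dd t$. The images of $\nu$ under $x\mapsto x+h$ and $x\mapsto cx$ are denoted by $\nu_h$ and $D_c\nu$.

A probability measure $\mu$ on $E$ is \emph{$\alpha$-stable}, $0<\alpha\le2$, if for all $a,b>0$ with $a^\alpha+b^\alpha=1$ there is $x\in E$ such that $\mu=D_a\mu*D_b\mu*\delta_x$. It is \emph{strictly} $\alpha$-stable if $x=0$ always works. By induction, for $s>0$ and $n\in\N$ with $ns^\alpha\le1$,
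\begin{equation}\label{eq:stab}
\mu=(D_s\mu)^{*n}*\varrho,
\end{equation}
where $\varrho$ is a probability measure, and a point mass if $ns^\alpha=1$. The \emph{overlap} of $\mu$ and $\mu_h$ is
\[
\om(h):=(\mu\wedge\mu_h)(E)=1-\tfrac12\tv{\mu_h-\mu}.
\]
It vanishes exactly when $\mu_h\perp\mu$.

\begin{defi}\label{def:H}
A \emph{trigonometric polynomial} on $E$ is a finite complex linear combination of functions $e^{i\ell}$, $\ell\in E^*$. For $h\in E$, let $\|h\|_\mu$ be the least constant $C$ such that
\[
\Big|\int\partial_hF\dd\mu\Big|\le C\,\|F\|_{L^2(\mu)}
\]
for all trigonometric polynomials $F$, with $\|h\|_\mu=+\infty$ if there is none. Here $\partial_h$ is the derivative along $h$. The \emph{Cameron--Martin space} of $\mu$ is the vector space $\HH(\mu):=\{h\in E:\|h\|_\mu<+\infty\}$.
\end{defi}

\begin{rem}
In terms of the characteristic functional, $\|h\|_\mu$ is the least $C$ such that
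\[
\Big|\sum_j c_j\,\ell_j(h)\,\wh\mu(\ell_j)\Big|^2\le C^2\sum_{j,k}c_j\overline{c_k}\,\wh\mu(\ell_j-\ell_k)
\]
for all finite families $c_j\in\mathbb C$, $\ell_j\in E^*$. Its square is the Fisher information of the family $(\mu_{th})_{t\in\R}$. For a Gaussian law it is the usual Cameron--Martin norm.
\end{rem}

Section~\ref{sec:wav} expands a stable law in a wavelet type series along a direction with positive overlap. Section~\ref{sec:trans} derives the Cameron--Martin theorem from this expansion. Section~\ref{sec:limits} treats dilations and gives the counterexamples. Section~\ref{sec:harm} is about harmonizable fields. Three lemmas of deterministic analysis are proved in Appendices~\ref{app:A} and~\ref{app:B}.

The constants in Section~\ref{sec:wav} and in Theorem~\ref{thm:main} depend neither on $E$ nor on $\mu$. In finite dimension, these results are therefore estimates uniform in the dimension and in the spectral measure.

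\section{Wavelet type series representation of a stable law}\label{sec:wav}

As motivation, consider a non-degenerate stable law on the line. Its Fourier transform has modulus $e^{-c|\xi|^\alpha}$. The part of the law carried by frequencies of order $2^j$ is thus exponentially small in $2^{j\alpha}$, and the law has a smooth density. In infinite dimension there is no inversion formula on which to base this argument. We show that the dyadic pieces along $h$ still obey such a bound, with the overlap $\om(h)$ in the role of $c$.

Throughout this section, $\mu$ is $\alpha$-stable and $h\in E$ is fixed. For a finite measure or an integrable function $g$ on $\R$, and for $\nu\in\MM(E)$, let $g\star\nu$ be the convolution of $\nu$ with the image of $g$ under $t\mapsto th$. Then
\[
\wh{g\star\nu}(\ell)=\wh g(\ell(h))\,\wh\nu(\ell),\qquad \tv{g\star\nu}\le\tv{g}\tv{\nu}.
\]
Also $g\star(g'\star\nu)=(g*g')\star\nu$ and $(g\star\nu)*\nu'=g\star(\nu*\nu')$.

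Let $\psi^1$ be a Lemari\'e--Meyer mother wavelet \cite{Mey}, and define $\psi$ by $\wh\psi:=|\wh{\psi^1}|^2$. The function $\wh\psi$ is smooth, it is supported in
\[
\mathcal K:=\{\xi\in\R:\ 2\pi/3\le|\xi|\le8\pi/3\},
\]
and $\sum_{j\in\Z}\wh\psi(2^{-j}\xi)=1$ for $\xi\ne0$. Define $\varphi$ by $\wh\varphi(\xi):=1-\sum_{j\ge0}\wh\psi(2^{-j}\xi)$. Then $\wh\varphi$ is smooth, compactly supported, and equal to $1$ on $[-2\pi/3,2\pi/3]$. The Schwartz functions $\psi_j:=2^j\psi(2^j\cdot)$ and $\varphi_j:=2^j\varphi(2^j\cdot)$ satisfy
\begin{equation}\label{eq:LP}
\varphi_{j+1}=\varphi_j+\psi_j,\qquad \psi_j=\varphi_{j+2}*\psi_j .
\end{equation}

\begin{propo}\label{prop:piece}
There is an absolute constant $C$ such that, for all $j\in\Z$,
\[
\tv{\psi_j\star\mu}\le C\exp\big(-\om(h)\,2^{j\alpha}/8\big).
\]
\end{propo}

\begin{propo}\label{prop:rep}
Suppose that $\om(h)>0$. For all $J\in\Z$ and $t\in\R$,
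\begin{equation}\label{eq:rep}
\mu_{th}=\varphi_J(\cdot-t)\star\mu+\sum_{j\ge J}\psi_j(\cdot-t)\star\mu,
\end{equation}
with absolute convergence in $\MM(E)$. The path $u:t\mapsto\mu_{th}$ is of class $C^\infty$ from $\R$ to $\MM(E)$, and
\begin{equation}\label{eq:der}
\tv{u^{(k)}(t)}\le C_{\alpha,k}\,\om(h)^{-k/\alpha}\qquad(k\ge1,\ t\in\R).
\end{equation}
\end{propo}

Put $\beta_s:=\frac12(\delta_0+\delta_s)$. The next lemma is where we use that $\mathcal K$ stays away from the origin. Its proof is in Appendix~\ref{app:A}.

\begin{lemme}\label{le:bern}
There is an absolute constant $C$ such that $\|\psi*\beta_{1/2}^{*k}\|_{L^1}\le C(7/8)^k$ for all $k\in\N$.
\end{lemme}

\begin{proof}[Proof of Proposition~\ref{prop:piece}]
We first extract a Bernoulli component from $\mu$, as in Mineka's coupling of random walks \cite{Min} (see \cite{SW} for L\'evy processes). Write $\om=\om(h)$ and $\sigma:=\mu\wedge\mu_{-h}$. Both $\sigma$ and $\sigma_h=\mu_h\wedge\mu$ have mass $\om$ and are bounded above by $\mu$. So is their average $\beta_1\star\sigma$. Hence
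\[
\mu=\beta_1\star\sigma+\tau,
\]
where $\tau$ is a non-negative measure of mass $1-\om$. Dilating gives $D_s\mu=\beta_s\star D_s\sigma+D_s\tau$.

Take $s:=2^{-j-1}$ and $n:=\lfloor s^{-\alpha}\rfloor\ge2^{j\alpha}-1$. By \eqref{eq:stab} and the binomial formula,
\[
\psi_j\star\mu=\sum_{k=0}^n\binom nk\big(\psi_j*\beta_s^{*k}\big)\star\Big((D_s\sigma)^{*k}*(D_s\tau)^{*(n-k)}*\varrho\Big).
\]
A change of variable shows that $\|\psi_j*\beta_s^{*k}\|_{L^1}=\|\psi*\beta_{1/2}^{*k}\|_{L^1}$. Lemma~\ref{le:bern} then gives
\[
\tv{\psi_j\star\mu}\le C\sum_{k=0}^n\binom nk\Big(\frac{7\om}8\Big)^k(1-\om)^{n-k}
=C\Big(1-\frac\om8\Big)^n\le Ce^{1/8}e^{-\om2^{j\alpha}/8}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rep}]
Translations preserve the total variation norm, so the series converges absolutely by Proposition~\ref{prop:piece}. By \eqref{eq:LP}, the partial sums of the right-hand side of \eqref{eq:rep} are the measures $\varphi_{J'}(\cdot-t)\star\mu$. Their Fourier transforms are $\wh\varphi(2^{-J'}\ell(h))\,e^{it\ell(h)}\wh\mu(\ell)$, which tend to $\wh{\mu_{th}}(\ell)$ as $J'\to+\infty$. This proves \eqref{eq:rep}.

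If $g$ is a Schwartz function, $t\mapsto g(\cdot-t)$ is of class $C^\infty$ from $\R$ to $L^1(\R)$. Each term of \eqref{eq:rep} is therefore a smooth function of $t$ with values in $\MM(E)$. By \eqref{eq:LP} we have $\psi_j^{(k)}=\varphi_{j+2}^{(k)}*\psi_j$, so the $k$-th derivative of the $j$-th term has norm at most
\[
2^{(j+2)k}\,\|\varphi^{(k)}\|_{L^1}\,\tv{\psi_j\star\mu}.
\]
By Proposition~\ref{prop:piece}, all the differentiated series converge uniformly in $t$. Thus $u$ is smooth and, with $y_j:=2^j\om(h)^{1/\alpha}$,
\[
\tv{u^{(k)}(t)}\le2^{Jk}\|\varphi^{(k)}\|_{L^1}+C_k\,\om(h)^{-k/\alpha}\sum_{j\in\Z}y_j^ke^{-y_j^\alpha/8}.
\]
For $k\ge1$ we have $y^ke^{-y^\alpha/8}\le C_{\alpha,k}\min(y,1/y)$, and $\sum_j\min(y_j,1/y_j)\le4$. Letting $J\to-\infty$ gives \eqref{eq:der}.
\end{proof}

\section{Translates of a stable law}\label{sec:trans}

This section relates the position of $\mu_h$ with respect to $\mu$ to the quantity $\|h\|_\mu$ of Definition~\ref{def:H}. Here is the main result of the article.

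\begin{thm}\label{thm:main}
Let $0<\alpha\le2$. There are constants $c_\alpha,C_\alpha\in(0,+\infty)$ such that the following holds for every $\alpha$-stable law $\mu$ on $E$ and every $h\in E$.
\begin{itemize}
\item[(i)] If $\mu_h$ and $\mu$ are not singular, then $h\in\HH(\mu)$ and $\|h\|_\mu\le C_\alpha\,\om(h)^{-1/\alpha}$.
\item[(ii)] One has
\begin{equation}\label{eq:tv}
c_\alpha\min(1,\|h\|_\mu)\le\tv{\mu_h-\mu}\le\|h\|_\mu .
\end{equation}
Moreover $(\HH(\mu),\|\cdot\|_\mu)$ is a Hilbert space, continuously embedded in $E$.
\item[(iii)] If $\alpha\ge1$ and $h\in\HH(\mu)$, then $\mu_h$ and $\mu$ are equivalent. If $\alpha>1$, then in addition
\begin{equation}\label{eq:L2}
\Big\|\frac{\mathrm d\mu_h}{\mathrm d\mu}\Big\|_{L^2(\mu)}\le1+\sum_{k\ge1}\frac{k^{k/\alpha}}{k!}\,\|h\|_\mu^k<+\infty .
\end{equation}
\end{itemize}
\end{thm}

\begin{coro}\label{cor:dich}
Let $\{X(t),t\in I\}$ be a real $\alpha$-stable process with $1\le\alpha\le2$, indexed by any set $I$, and let $h:I\to\R$ be any function. The laws of $X$ and $X+h$ on the product $\sigma$-field of $\R^I$ are either equivalent or singular.
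\end{coro}

Two further consequences hold for all indices. The first extends the necessary condition on Cameron--Martin spaces in the Feldman--H\'ajek theorem. The second is a criterion for the strong Feller property of kernels of Ornstein--Uhlenbeck type.

\begin{coro}\label{cor:more}
Let $\mu$ be a stable law on $E$, of any index.
\begin{itemize}
\item[(i)] If a stable law $\nu$, of any index, is not singular to $\mu$, then $\HH(\nu)=\HH(\mu)$.
\item[(ii)] Let $E$ be a Banach space, $S$ a bounded operator on $E$, and $PF(x):=\int F(Sx+y)\,\mu(\mathrm dy)$. Then $PF$ is continuous for every bounded Borel $F$ if and only if $S(E)\subset\HH(\mu)$. In that case all these functions $PF$ are Lipschitz.
\end{itemize}
\end{coro}

\begin{rem}
For $\alpha<2$ the exponent in Theorem~\ref{thm:main}(i) is optimal: for a non-degenerate symmetric law on the line, $\om(h)=\mu\{|x|>|h|/2\}$ is of order $|h|^{-\alpha}$ at infinity. For $\alpha<1$ the theorem shows that $h\in\HH(\mu)$ if and only if $\mu_{th}$ and $\mu$ are non-singular for some $t\neq0$. We do not decide whether they are then non-singular for all $t$.
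\end{rem}

The proof of Theorem~\ref{thm:main} combines Proposition~\ref{prop:rep} with three lemmas. The first is a version, for curves of measures, of Uglanov's bound on Fisher information by third derivatives (see \cite{Bog}). It is proved in Appendix~\ref{app:A}. The third is an $L^2$ form of Bogachev's analyticity argument mentioned in the introduction.

\begin{lemme}\label{le:ugl}
Let $v:[-1,1]\to\MM(E)$ be of class $C^3$, with values in the probability measures. For every bounded Borel function $F$,
\[
\Big|\int F\dd v'(0)\Big|\le\frac32\Big(1+\tv{v''(0)}+2\sup_{|t|\le1}\tv{v'''(t)}\Big)^{1/2}\|F\|_{L^2(v(0))}.
\]
\end{lemme}

\begin{lemme}\label{le:score}
For $h\in\HH(\mu)$ there is a unique $\rho_h\in L^2(\mu)$ such that
\begin{equation}\label{eq:score}
\int e^{i\ell}\rho_h\dd\mu=i\ell(h)\,\wh\mu(\ell)\qquad(\ell\in E^*).
\end{equation}
It depends linearly on $h$, and $\tv{\mu_h-\mu}\le\|\rho_h\|_{L^2(\mu)}=\|h\|_\mu$.
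\end{lemme}

\begin{lemme}\label{le:pk}
Let $\mu$ be $\alpha$-stable, $h\in\HH(\mu)$ and $k\ge1$. There is $p_k\in L^2(\mu)$ such that
\[
\|p_k\|_{L^2(\mu)}\le k^{k/\alpha}\|h\|_\mu^k\qquad\text{and}\qquad\int e^{i\ell}p_k\dd\mu=(i\ell(h))^k\,\wh\mu(\ell)\quad(\ell\in E^*).
\]
\end{lemme}

\begin{proof}[Proof of Lemma~\ref{le:score}]
Since measures are determined by their Fourier transforms, trigonometric polynomials are dense in $L^2(\mu)$. The Riesz theorem, applied to $F\mapsto\int\partial_hF\dd\mu$, gives the existence, uniqueness and norm of $\rho_h$. Linearity follows from uniqueness. Finally, with $\star$ taken along $h$, we have $\mu_h-\mu=\mathbf 1_{[0,1]}\star(\rho_h\mu)$, because both sides have Fourier transform $(e^{i\ell(h)}-1)\wh\mu(\ell)$. Hence $\tv{\mu_h-\mu}\le\|\rho_h\|_{L^1(\mu)}\le\|\rho_h\|_{L^2(\mu)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:pk}]
Let $X_1,\dots,X_k$ be independent with law $\mu$. By \eqref{eq:stab}, there is $x\in E$ such that $X:=x+k^{-1/\alpha}(X_1+\dots+X_k)$ has law $\mu$. Define $p_k$ by
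\[
p_k(X):=k^{k/\alpha}\,\esp\big[\rho_h(X_1)\cdots\rho_h(X_k)\,\big|\,X\big].
\]
The norm bound follows from independence, since conditional expectation is a contraction of $L^2$. By \eqref{eq:score},
\[
\esp\big[e^{i\ell(X)}p_k(X)\big]=k^{k/\alpha}e^{i\ell(x)}\Big(ik^{-1/\alpha}\ell(h)\,\wh\mu(k^{-1/\alpha}\ell)\Big)^k=(i\ell(h))^k\,\wh\mu(\ell).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\underline{Part (i).} Put $r:=\om(h)^{1/\alpha}>0$ and $v(t):=\mu_{rth}$. By Proposition~\ref{prop:rep}, $v$ is smooth, and its second and third derivatives are bounded by constants depending only on $\alpha$. For a trigonometric polynomial $F$,
\[
\int F\dd v'(0)=\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\int F(x+rth)\,\mu(\mathrm dx)=r\int\partial_hF\dd\mu .
\]
Lemma~\ref{le:ugl} gives $r\|h\|_\mu\le C_\alpha$.

\smallskip\noindent\underline{Part (ii).} The upper bound in \eqref{eq:tv} is contained in Lemma~\ref{le:score}. For the lower bound we may assume that $\eps:=\tv{\mu_h-\mu}<1$. If $m\ge1$ is an integer with $m\eps\le1$, then $\tv{\mu_{mh}-\mu}\le1$ by the triangle inequality. So $\om(mh)\ge1/2$, and (i) gives $m\|h\|_\mu\le2^{1/\alpha}C_\alpha$. Take $m=\lfloor1/\eps\rfloor\ge1/(2\eps)$, or let $m\to\infty$ if $\eps=0$. This yields $\|h\|_\mu\le2^{1+1/\alpha}C_\alpha\eps$.

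Let $q$ be a continuous seminorm on $E$, and choose $r>0$ such that $B:=\{q\le r\}$ satisfies $\mu(B)>3/4$. If $q(h)>2r$, then $B$ and $B+h$ are disjoint, so $\mu_h(B)<1/4$ and $\|h\|_\mu\ge\tv{\mu_h-\mu}>1$. By homogeneity, $q\le2r\|\cdot\|_\mu$. Thus $\|\cdot\|_\mu$ is a norm on $\HH(\mu)$ and the embedding in $E$ is continuous. By Lemma~\ref{le:score} this norm satisfies the parallelogram law. It is also lower semicontinuous on $E$, being a supremum of moduli of continuous linear maps. A Cauchy sequence $(h_n)$ of $\HH(\mu)$ therefore converges in $E$ to some $h$, and $\|h-h_n\|_\mu\le\liminf_m\|h_m-h_n\|_\mu$, which tends to $0$. So $\HH(\mu)$ is complete.

\smallskip\noindent\underline{Part (iii).} Since $k!\ge(k/e)^k$, the series in \eqref{eq:L2} converges for all $h\in\HH(\mu)$ if $\alpha>1$, and for $\|h\|_\mu<1/e$ if $\alpha=1$. In these cases, Lemma~\ref{le:pk} shows that
\[
p:=1+\sum_{k\ge1}\frac{p_k}{k!}
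\]
converges in $L^2(\mu)$, and that $p\mu$ has Fourier transform $e^{i\ell(h)}\wh\mu(\ell)$. Hence $\mu_h=p\mu$, which proves \eqref{eq:L2}.

For any $\alpha\ge1$ and $h\in\HH(\mu)$, we obtain $\mu_{\pm h/m}\ll\mu$ when the integer $m$ is large. Absolute continuity is preserved when both measures are translated by the same vector. After $m$ steps we get $\mu_h\ll\mu$ and $\mu_{-h}\ll\mu$, and the latter means that $\mu\ll\mu_h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dich}]
If the laws are not equivalent, some event is null for exactly one of them. This event depends on a countable set $I_0$ of coordinates. By Theorem~\ref{thm:main}(i) and (iii), with $E=\R^{I_0}$, the marginals on $I_0$ are singular. So are the two laws.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:more}]
(i) Let $h\in\HH(\mu)$. For a trigonometric polynomial $g$,
\[
\tv{(g\mu)_{th}-g\mu}\le\|g\|_\infty\,|t|\,\|h\|_\mu+\|g(\cdot-th)-g\|_\infty\longrightarrow0\qquad(t\to0).
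\]
By density, the left-hand side tends to $0$ for every $g\in L^1(\mu)$. This applies to the non-zero measure $\sigma:=\mu\wedge\nu$. So $\nu\wedge\nu_{th}\ge\sigma\wedge\sigma_{th}\ne0$ for small $t>0$, and $h\in\HH(\nu)$ by Theorem~\ref{thm:main}(i). The reverse inclusion follows by symmetry.

(ii) If $Sx\notin\HH(\mu)$, then $\mu_{Sx/n}\perp\mu$ for all $n\ge1$. There is then a Borel set $A$ with $P\mathbf 1_A(0)=1$ and $P\mathbf 1_A(x/n)=0$ for all $n$, so $P\mathbf 1_A$ is discontinuous. If $S(E)\subset\HH(\mu)$, the closed graph theorem gives $\|Sx\|_\mu\le C\|x\|$, and \eqref{eq:tv} shows that $PF$ is Lipschitz.
\end{proof}

\section{Dilations and limits of the dichotomy}\label{sec:limits}

We now ask how far Corollary~\ref{cor:dich} extends, to smaller indices and to transformations other than translations.

\begin{thm}\label{thm:dil}
Let $\mu$ be strictly $\alpha$-stable, $0<\alpha\le2$. The laws $D_c\mu$, $c>0$, are either pairwise singular or all equivalent.
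\end{thm}

\begin{thm}\label{thm:counter}
Let $E=\R^\N$ or $E=\ell^2(\N)$.
\begin{itemize}
\item[(i)] For each $\alpha\in(0,1)$, there are a symmetric $\alpha$-stable law $\mu$ on $E$ and $h\in E$ such that $\mu_h$ and $\mu$ are neither equivalent nor singular.
\item[(ii)] For each $\alpha\in(0,2)$, there are symmetric $\alpha$-stable laws $\mu$ and $\nu$ on $E$ which are not singular, and neither of which is absolutely continuous with respect to the other. One can take for $\nu$ the image of $\mu$ under a linear homeomorphism of $E$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:dil}]
We use the resolvent argument behind the analyticity criteria of Kato and Beurling \cite{Kat,Beu}. The laws $\mu^t:=D_{t^{1/\alpha}}\mu$ form a convolution semigroup, and $\wh{\mu^t}=e^{-t\Psi}$ for some function $\Psi$ on $E^*$. Suppose that they are not pairwise singular. By scaling, there are $c>1$ and $\om\in(0,1]$ such that
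\[
\tv{\mu^s-\mu^{cs}}=2-2\om\qquad\text{for all }s>0.
\]
The operators $T_tF(x):=\int F(x+y)\,\mu^t(\mathrm dy)$ form a strongly continuous contraction semigroup on the bounded uniformly continuous complex functions on $E$. On this space, the norm of the operator associated in this way with a measure is the total variation norm of that measure.

Let $R(z)$ be the resolvent at $z=a+i\tau$, where $a>0$ and $\tau\ne0$. Put $s:=\pi/((c-1)|\tau|)$, $b:=e^{-a(c-1)s}\in(0,1)$, and
\[
B:=\tfrac12\big(e^{-zs}T_s+e^{-zcs}T_{cs}\big)=\tfrac12e^{-zs}\big(T_s-bT_{cs}\big).
\]
Then $2\|B\|\le(1-b)+b(2-2\om)\le2-\om$. The identity $R(z)(\mathrm{Id}-e^{-zt}T_t)=\int_0^te^{-zr}T_r\dd r$ gives $\|R(z)(\mathrm{Id}-B)\|\le cs$. Consequently
\[
\|R(a+i\tau)\|\le2cs/\om=C/|\tau| ,
\]
with $C$ independent of $a$ and $\tau$. A bounded strongly continuous semigroup with this resolvent bound is bounded analytic. In particular $t\mapsto T_t$ is differentiable in norm on $(0,+\infty)$, with derivative of norm at most $M/t$ for some $M\ge1$ \cite[Theorem~II.4.6]{EN}.

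So $t\mapsto\mu^t$ has a derivative $\dot\mu^t$ in $\MM(E)$, and $\tv{\dot\mu^t}\le M/t$. If $\mu^t(A)=0$, the function $r\mapsto\mu^r(A)$ has a minimum at $t$, so $\dot\mu^t(A)=0$. Thus $\dot\mu^t\ll\mu^t$. It follows that $(\dot\mu^{1/k})^{*k}$ is absolutely continuous with respect to $\mu$. It has norm at most $(Mk)^k$ and Fourier transform $(-\Psi)^ke^{-\Psi}$. Therefore, for $|r|<1/(eM)$,
\[
\mu^{1+r}=\mu+\sum_{k\ge1}\frac{r^k}{k!}\,(\dot\mu^{1/k})^{*k}\ll\mu .
\]
By scaling, $\mu^{t(1+r)}\ll\mu^t$ for all $t>0$ and all such $r$. Finitely many steps of this kind lead from any $t>0$ to any other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We work in $\R^\N$. The map $(y_k)\mapsto(2^{-k}y_k)$ carries both examples into $\ell^2(\N)$.

\smallskip\noindent\underline{Part (i).} Let $\Gamma=(\Gamma_m)_{m\ge1}$ be the arrival times of a unit rate Poisson process. Let the variables $W_{m,k}$ be independent, uniform on $[-1,1]$, and independent of $\Gamma$. Since $\alpha<1$, the sum $S:=\sum_m\Gamma_m^{-1/\alpha}$ is almost surely finite. Let $\mu$ be the law of the sequence
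\[
Y_k:=\sum_{m\ge1}\Gamma_m^{-1/\alpha}W_{m,k},\qquad k\in\N .
\]
By LePage's theorem \cite[Theorem~1.4.2]{ST}, there is $c>0$ such that
\[
\esp\exp\Big(i\sum_k\theta_kY_k\Big)=\exp\Big(-c\,\esp\Big|\sum_k\theta_kW_{1,k}\Big|^\alpha\Big)
\]
for all finitely supported $\theta$. So $\mu$ is symmetric $\alpha$-stable.

Given $\Gamma$, the $Y_k$ are independent and identically distributed. With $x:=\Gamma_1^{-1/\alpha}$, their common law is the convolution of the uniform law on $[-x,x]$ with a law whose support is $[x-S,S-x]$. It therefore has a density which is positive on $(-S,S)$ and zero outside $[-S,S]$. In particular $\sup_{k\ge1}|Y_k|=S$ almost surely.

Take $h:=(1,0,0,\dots)$ and $A:=\{y:|y_0|>\sup_{k\ge1}|y_k|\}$. Then $\mu(A)=0$, while $\mu_h(A)\ge\pr(Y_0>S-1)>0$. So the two laws are not equivalent. If they were singular, the conditional laws of $Y$ and $Y+h$ given $\Gamma$ would be singular almost surely. But on the event $\{S>1\}$, which has positive probability, the conditional densities of $Y_0$ and $Y_0+1$ are both positive on $(0,1)$, and the other factors of the two product laws coincide.

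\smallskip\noindent\underline{Part (ii).} Let $Z,Z'$ be independent positive variables with Laplace transform $\exp(-s^{\alpha/2})$. They have a positive density on $(0,+\infty)$. For $v=(v_0,v_1)\in(0,+\infty)^2$, let $\gamma_v$ be the law of a sequence of independent centered Gaussian variables, with variance $v_0$ at even indices and $v_1$ at odd indices. Put
\[
V:=(Z+Z',\,Z+3Z'),\qquad\mu:=\esp\,\gamma_{(V_0,V_1)},\qquad\nu:=\esp\,\gamma_{(V_0,2V_1)}.
\]
With $a:=\frac12\sum_k\theta_{2k}^2$ and $b:=\frac12\sum_k\theta_{2k+1}^2$, we have
\[
\wh\mu(\theta)=\exp\big(-(a+b)^{\alpha/2}-(a+3b)^{\alpha/2}\big).
\]
So $\mu$ is symmetric $\alpha$-stable. The law $\nu$ is its image under multiplication of the odd coordinates by $\sqrt2$.

The vector $V$ has a density $p$ which is positive exactly on the cone $\{1<v_1/v_0<3\}$. The vector $(V_0,2V_1)$ has a density $p'$ which is positive exactly on $\{2<v_1/v_0<6\}$. Hence $\mu\wedge\nu\ge\int\gamma_v\min(p,p')(v)\dd v\neq0$. On the other hand, by the law of large numbers, the function
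\[
L(y):=\limsup_{n\to\infty}\ \sum_{k\le n}y_{2k+1}^2\Big/\sum_{k\le n}y_{2k}^2
\]
equals $v_1/v_0$ almost surely under $\gamma_v$. Thus $\mu(L<2)>0=\nu(L<2)$ and $\nu(L>3)>0=\mu(L>3)$.
\end{proof}

\section{Translates of a harmonizable field on a compact cube}\label{sec:harm}

A harmonizable stable process with non-atomic spectral measure, observed on the whole line, has no non-trivial admissible translate \cite{MC1}. We show that bounded domains behave differently, for the fields studied in \cite{AB}. By Theorem~\ref{thm:main}, singularity can be proved there with a second moment computation.

Let $0<\alpha<2$. Let $\wt M_\alpha$ be a complex rotationally invariant $\alpha$-stable random measure on $\R^d$, normalized by
\begin{equation}\label{eq:cf}
\esp\exp\Big(i\Ree\int G\dd\wt M_\alpha\Big)=\exp\Big(-\int|G|^\alpha\Big),\qquad G\in L^\alpha(\R^d).
\end{equation}
Let $f$ be a positive even measurable function such that $f_0(\xi):=\min(1,|\xi|)f(\xi)$ belongs to $L^\alpha(\R^d)$, and set
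\[
X(t):=\Ree\int_{\R^d}(e^{it\cdot\xi}-1)f(\xi)\dd\wt M_\alpha(\xi).
\]
We make two assumptions.
\begin{itemize}
\item[$(\mathcal A_1)$] The field $X$ has a continuous modification, with which it is identified.
\item[$(\mathcal A_2)$] There are a positive even continuous function $w$ on $\R^d$ and constants $c,N_0>0$ such that $w(\xi+\eta)\le c(1+|\eta|)^{N_0}w(\xi)$ for all $\xi,\eta$, and $c^{-1}\le f(\xi)w(\xi)\le c$ for $|\xi|\ge1$.
\end{itemize}
Both hold for $f(\xi)=|\xi|^{-H-d/\alpha}\prod_l(1+|\xi_l|)^{-v_l}$, where $0<H<1$ and $v_l\ge0$; for $(\mathcal A_1)$ see \cite[Remark~1.2 and Theorem~2.19]{AB}. Write $Q_T:=[-T,T]^d$. For a continuous compactly supported $g$, put $\|g\|_w^2:=\int|\wh g|^2w^2$. A \emph{cut-off} is a real, smooth, compactly supported function.

\begin{thm}\label{thm:harm}
Assume $(\mathcal A_1)$ and $(\mathcal A_2)$. Let $T>0$, and let $h:\R^d\to\R$ be continuous with $h(0)=0$.
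\begin{itemize}
\item[(i)] If $\|\chi h\|_w<+\infty$ for some cut-off $\chi$ equal to $1$ on $Q_T$, the laws of $X$ and $X+h$ on $C(Q_T)$ are equivalent.
\item[(ii)] If $\|\chi h\|_w=+\infty$ for some cut-off $\chi$ supported in $Q_T$, these laws are singular.
\end{itemize}
\end{thm}

Taking $w(\xi)=(1+|\xi|)^{H+d/\alpha}$ gives the following statement, which includes the indices $\alpha<1$.

\begin{coro}
Let $X$ be the harmonizable fractional stable field, $f(\xi)=|\xi|^{-H-d/\alpha}$, and let $h$ be continuous with $h(0)=0$. If $h$ belongs to the Sobolev space $W^{H+d/\alpha,\,2}_{\mathrm{loc}}(\R^d)$, the laws of $X$ and $X+h$ are equivalent on every cube $Q_T$. Otherwise they are singular on $Q_T$ for all large $T$.
\end{coro}

Part (i) needs two ingredients. The first is the LePage representation (\cite[Theorem~4.2]{KM}; see also \cite[Proposition~C.1]{AB}). Let $(\Gamma_m)$ be unit rate Poisson arrival times. Let $(\xi_m)$ be independent with a common positive density $\phi$ on $\R^d$. Let $(g_m)$ be independent rotationally invariant complex Gaussian variables, with a suitable common variance. The three sequences are independent. With $x_m:=(\Gamma_m\phi(\xi_m))^{-1/\alpha}$, the series
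\begin{equation}\label{eq:lepage}
\Ree\sum_{m\ge1}g_m\,x_m\,f(\xi_m)\,(e^{it\cdot\xi_m}-1)
\end{equation}
converges almost surely for each $t$, and has the finite-dimensional laws of $X$. The points $(x_m,\xi_m)$ form a Poisson process with intensity $\alpha x^{-\alpha-1}\dd x\dd\xi$.

The second ingredient is a weighted form of the Paley--Wiener perturbation theorem for exponential bases \cite{PW}. It is proved in Appendix~\ref{app:B}.

\begin{lemme}\label{le:PW}
Under the hypothesis of Theorem~\ref{thm:harm}(i), there are a translated lattice $\Lambda\subset\R^d$ and constants $\eps\in(0,1]$ and $C$ with the following properties. The balls $B(\lambda,\eps)$, $\lambda\in\Lambda$, are disjoint. For any points $\eta_\lambda\in B(\lambda,\eps)$, there is a summable complex family $(b_\lambda)$, depending measurably on $(\eta_\lambda)$, such that
\[
\sum_{\lambda\in\Lambda}w(\lambda)^2|b_\lambda|^2\le C\qquad\text{and}\qquad h(t)=\sum_{\lambda\in\Lambda}b_\lambda e^{it\cdot\eta_\lambda}\quad(t\in Q_T).
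\]
\end{lemme}

\begin{proof}[Proof of Theorem~\ref{thm:harm}]
\underline{Part (i).} Among the indices $m$ with $\xi_m\in B(\lambda,\eps)$, let $m(\lambda)$ be the one for which $x_m$ is largest. Since the intensity is a product measure, the families $(x_{m(\lambda)})$ and $(\xi_{m(\lambda)})$ are independent. Each $x_{m(\lambda)}^{-\alpha}$ is exponentially distributed, with rate the volume of the ball. So $\esp\,x_{m(\lambda)}^{-2}$ is finite and does not depend on $\lambda$.

Apply Lemma~\ref{le:PW} with $\eta_\lambda=\xi_{m(\lambda)}$. Put
\[
z_{m(\lambda)}:=\frac{b_\lambda}{x_{m(\lambda)}f(\xi_{m(\lambda)})},
\]
and $z_m:=0$ for the other indices. By independence, $\esp\sum_\lambda w(\lambda)^2|b_\lambda|^2x_{m(\lambda)}^{-2}<+\infty$. By $(\mathcal A_2)$, $1/f(\xi_{m(\lambda)})\le Cw(\lambda)$ for $|\lambda|\ge2$. Hence $\sum_m|z_m|^2<+\infty$ almost surely. As $h$ is real and $h(0)=0$,
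\[
h(t)=\Ree\sum_m z_m\,x_m\,f(\xi_m)\,(e^{it\cdot\xi_m}-1)\qquad(t\in Q_T),
\]
with absolute convergence. Replacing $g_m$ by $g_m+z_m$ in \eqref{eq:lepage} therefore adds $h$ to the sum.

Given $(x_m,\xi_m)_{m\ge1}$, the sequence $(z_m)$ is fixed and square summable. By the Gaussian Cameron--Martin theorem, $(g_m)$ and $(g_m+z_m)$ have equivalent conditional laws. So $(x_m,\xi_m,g_m)_m$ and $(x_m,\xi_m,g_m+z_m)_m$ have equivalent laws. The same then holds for the restrictions of $X$ and $X+h$ to the rational points of $Q_T$. Evaluations at these points generate the Borel $\sigma$-field of $C(Q_T)$, which proves (i).

\smallskip\noindent\underline{Part (ii).} Let $\mu$ be the law of $X$ on $C(Q_T)$, and suppose that $\mu_h$ and $\mu$ are not singular. By Theorem~\ref{thm:main}(i), $\|h\|_\mu<+\infty$. We show that $\|\chi h\|_w\le C\|h\|_\mu$.

Fix $\zeta\in[0,1]^d$; no constant below depends on it. For $\lambda\in\zeta+\Z^d$, let $\theta_\lambda$ be an argument of $\wh{\chi h}(\lambda)$, and define
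\[
\ell_\lambda(x):=w(\lambda)\int\chi(t)\cos(\lambda\cdot t-\theta_\lambda)\,x(t)\dd t,\qquad a_\lambda:=\ell_\lambda(h)=w(\lambda)\,|\wh{\chi h}(\lambda)|.
\]
Approximating the integral by Riemann sums, and using dominated convergence in $L^\alpha$, we find $\ell_\lambda(X)=\Ree\int G_\lambda\dd\wt M_\alpha$, where
\[
G_\lambda(\xi):=w(\lambda)f(\xi)\big(\Phi_\lambda(\xi)-\Phi_\lambda(0)\big),\qquad
\Phi_\lambda(\xi):=\tfrac12\big(e^{-i\theta_\lambda}\wh\chi(\xi+\lambda)+e^{i\theta_\lambda}\wh\chi(\xi-\lambda)\big).
\]
For $|\xi|\ge1$, assumption $(\mathcal A_2)$ gives $w(\lambda)f(\xi)\le c^2(1+|\xi\pm\lambda|)^{N_0}$ with either sign. Since $\wh\chi$ is a Schwartz function, $w(\lambda)|\Phi_\lambda(0)|$ and $w(\lambda)\sup_{|\xi|\le1}|\nabla\Phi_\lambda(\xi)|$ decay faster than any power of $|\lambda|$. Using the mean value theorem when $|\xi|<1$, we obtain, with $\kappa(\xi):=(1+|\xi|)^{-d-1}$,
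\[
|G_\lambda(\xi)|^{\alpha/2}\le C\big(\kappa(\xi-\lambda)+\kappa(\xi+\lambda)+\kappa(\lambda)f_0(\xi)^{\alpha/2}\big).
\]
The function $\kappa$ is integrable, $\sum_\lambda\kappa(\xi\pm\lambda)$ is bounded, and $f_0\in L^\alpha$. By the Cauchy--Schwarz inequality there is thus a constant $C_0$ such that, for every $\lambda$ and every finite set $I\subset\zeta+\Z^d$,
\begin{equation}\label{eq:bessel}
\int|G_\lambda|^\alpha\le C_0,\qquad\int\Big(\sum_{\lambda\in I}a_\lambda|G_\lambda|^{\alpha/2}\Big)^2\le C_0\sum_{\lambda\in I}a_\lambda^2 .
\end{equation}

We test Definition~\ref{def:H} with $F:=\sum_{\lambda\in I}a_\lambda\sin\ell_\lambda$. By \eqref{eq:cf} and \eqref{eq:bessel},
\[
\int\partial_hF\dd\mu=\sum_{\lambda\in I}a_\lambda^2\,\esp\cos\ell_\lambda(X)\ge e^{-C_0}\sum_{\lambda\in I}a_\lambda^2 .
\]
For complex numbers $p,q$, subadditivity of $x\mapsto x^{\alpha/2}$ gives $\big||p+q|^\alpha-|p-q|^\alpha\big|\le(4|pq|)^{\alpha/2}$. Hence
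\[
\big|\esp[\sin\ell_\lambda(X)\sin\ell_{\lambda'}(X)]\big|
=\tfrac12\Big|e^{-\int|G_\lambda-G_{\lambda'}|^\alpha}-e^{-\int|G_\lambda+G_{\lambda'}|^\alpha}\Big|
\le2\int|G_\lambda G_{\lambda'}|^{\alpha/2}.
\]
With \eqref{eq:bessel}, this yields $\int F^2\dd\mu\le2C_0\sum_{\lambda\in I}a_\lambda^2$. The two estimates imply
\[
\sum_{\lambda\in I}a_\lambda^2\le2C_0e^{2C_0}\|h\|_\mu^2 .
\]
Let $I$ increase to $\zeta+\Z^d$, and integrate over $\zeta\in[0,1]^d$. The left-hand side becomes $\|\chi h\|_w^2$, which is therefore finite.
\end{proof}

\appendix

\section{Proofs of Lemma~\ref{le:bern} and Lemma~\ref{le:ugl}}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{le:bern}]
The function $g:=\psi*\beta_{1/2}^{*k}$ has Fourier transform $\wh\psi\,m^k$, where $m(\xi):=\frac12(1+e^{i\xi/2})$. On $\mathcal K$ we have $|m(\xi)|=|\cos(\xi/4)|\le\sqrt3/2$ and $|m'(\xi)|=1/4$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
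\[
\|g\|_{L^1}\le C\big(\|\wh g\|_{L^2}+\|\wh g\,'\|_{L^2}\big)\le C'(1+k)(\sqrt3/2)^k .
\]
It remains to note that $\sqrt3/2<7/8$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:ugl}]
By uniform approximation we may take $F=\sum_nc_n\mathbf 1_{A_n}$, where $(A_n)$ is a finite Borel partition of $E$. Put
\[
m_n(t):=v(t)(A_n),\qquad M_n:=|m_n''(0)|+\int_{-1}^1|m_n'''(t)|\dd t\ \ge\ \sup_{|t|\le1}|m_n''(t)|.
\]
Since $m_n\ge0$ on $[-1,1]$, Taylor's formula gives $t|m_n'(0)|\le m_n(0)+t^2M_n/2$ for $0<t\le1$. Choose $t^2=m_n(0)/(m_n(0)+M_n)$, or let $t\to0$ if $m_n(0)=0$. We get
\[
|m_n'(0)|\le\tfrac32\,m_n(0)^{1/2}\big(m_n(0)+M_n\big)^{1/2}.
\]
By the Cauchy--Schwarz inequality,
\[
\Big|\sum_nc_nm_n'(0)\Big|\le\frac32\Big(\sum_n|c_n|^2m_n(0)\Big)^{1/2}\Big(1+\sum_nM_n\Big)^{1/2}.
\]
The sets $A_n$ are disjoint, so $\sum_nM_n\le\tv{v''(0)}+\int_{-1}^1\tv{v'''(t)}\dd t$. The lemma follows.
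\end{proof}

\section{Proof of Lemma~\ref{le:PW}}\label{app:B}

Choose $T'$ such that the support of $\chi$ lies in the interior of $Q_{T'}$, and let $\Lambda:=\zeta+(\pi/T')\Z^d$. The functions $e^{i\lambda\cdot t}$, $\lambda\in\Lambda$, form an orthogonal basis of $L^2(Q_{T'})$. Let $\ell^2_w$ be the space of families $(b_\lambda)$ with $\sum w(\lambda)^2|b_\lambda|^2<+\infty$. Since $\|\chi h\|_w<+\infty$, Fubini's theorem lets us choose $\zeta$ so that the family $a$ of coefficients of $\chi h$ in this basis belongs to $\ell^2_w$.

By $(\mathcal A_2)$,
\[
\sum_{\lambda\in\Lambda}w(\lambda)^{-\alpha}\le C+C\int_{|\xi|\ge1}f(\xi)^\alpha\dd\xi<+\infty .
\]
Hence $\sum w(\lambda)^{-2}<+\infty$, and every element of $\ell^2_w$ is summable.

Let $\eps\le1$, and let $(R_{\lambda'\lambda})_{\lambda'\in\Lambda}$ be the coefficients of the function
\[
\chi(t)\big(e^{it\cdot\eta_\lambda}-e^{it\cdot\lambda}\big)=e^{it\cdot\lambda}\,\chi(t)\big(e^{it\cdot(\eta_\lambda-\lambda)}-1\big).
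\]
Each derivative of $\chi(t)(e^{it\cdot(\eta_\lambda-\lambda)}-1)$ is $O(\eps)$, uniformly in $t$, $\lambda$ and $\eta_\lambda$. Integration by parts gives $|R_{\lambda'\lambda}|\le C_N\,\eps\,(1+|\lambda-\lambda'|)^{-N}$ for every $N$. With $(\mathcal A_2)$, we obtain
\[
\frac{w(\lambda')}{w(\lambda)}\,|R_{\lambda'\lambda}|\le C\eps\,(1+|\lambda-\lambda'|)^{-d-1}.
\]
By Schur's test, we can fix $\eps$ so small that the matrix $R$ has norm at most $1/2$ on $\ell^2_w$, for every choice of $(\eta_\lambda)$, and that the balls $B(\lambda,\eps)$ are disjoint.

Put $b:=\sum_{n\ge0}(-R)^na$. This family depends measurably on $(\eta_\lambda)$, its norm in $\ell^2_w$ is at most twice that of $a$, and $b+Rb=a$. For $t\in Q_T$ we have $\chi(t)=1$, so
\[
\sum_\lambda b_\lambda e^{it\cdot\eta_\lambda}
=\sum_\lambda b_\lambda\Big(e^{it\cdot\lambda}+\sum_{\lambda'}R_{\lambda'\lambda}e^{it\cdot\lambda'}\Big)
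=\sum_\lambda a_\lambda e^{it\cdot\lambda}=h(t).
\]
All these series converge absolutely and uniformly, so the expansions hold at every point. \qed

\end{document}
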